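\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bmm}{\mathbf{m}}

\title{Common Divisors and Hilbert Irreducibility for Partition Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Congruence families force the partition function $p(n)$ and the Rogers--Ramanujan subpartition function $A_1(n)$ to share arbitrarily large powers of 5. We prove that nevertheless $\gcd(p(n),A_1(n))$ and $\gcd(p(n),p(n+1))$ are $p(n)^{o(1)}$ for almost all $n$. More generally, we show that the gcd bound of Bugeaud, Corvaja, Zannier and Levin, the Hadamard quotient theorem, and Hilbert's irreducibility theorem have analogues, valid for almost all $n$, for the coefficients of a large class of weakly holomorphic modular forms of arbitrary weight and level. We deduce the inequality of Vojta's Main Conjecture at the corresponding points.
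\end{abstract}

\section{Introduction}

The number $p(n)$ of partitions of $n$ is an integer with roughly $\sqrt n$ digits, and we know very little about how it factors. Most of what we do know comes from congruences. The model is Ramanujan's family modulo powers of 5, which has counterparts for many other partition functions.

One of these is the function $A_1(n)$ of Choi, Kim, and Lovejoy \cite{CKL}. It is the total length of the Rogers--Ramanujan subpartitions of all the partitions of $n$, and it satisfies \cite[Theorem 3]{Smoot}
\begin{align}
A_1(n)=p(n-1)+p(n-4)+p(n-9)+\cdots.\label{A1}
\end{align}

\begin{theorem}[Watson \cite{Watson}, Smoot \cite{Smoot}]\label{known}
If $24n\equiv1\pmod{5^{2j}}$, then $5^{2j}$ divides $p(n)$, and $5^j$ divides $A_1(n)$.
\end{theorem}

For example, $p(24)=1575=3^2\cdot5^2\cdot7$ and $A_1(24)=2080=2^5\cdot5\cdot13$. Here the congruences explain the entire common factor.

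Theorem \ref{known} gives lower bounds for divisibility. We are concerned with the opposite direction. How large can the power of 5 in $p(n)$ be? How large a factor can two partition functions share? How often does one divide the other, and how often is a polynomial in their values a square?

For linear recurrence sequences such questions have well-known answers. Bugeaud, Corvaja, and Zannier \cite{BCZ} proved that $\gcd(2^n-1,3^n-1)=e^{o(n)}$. Silverman \cite{Sil2} recognized this as a case of Vojta's conjecture, and Levin \cite{Levin} extended it to coprime polynomials in any number of variables. Divisibility is governed by the Hadamard quotient theorem \cite{vdP,CZ}, and perfect powers by Zannier's solution of Pisot's root conjecture \cite{Zannier}. All of these results use the fact that a linear recurrence is built from a finitely generated multiplicative group. No such group is available for $p(n)$.

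Accordingly, the known results on $p(n)$ are of a different order. Schinzel and Wirsing \cite{SW} showed that $p(1)\cdots p(N)$ has $\gg\log N$ prime factors, and Ono \cite{Ono} that every prime divides some $p(n)$. Cilleruelo and Luca \cite{CL} showed that $p(n)$ usually has a prime factor above $\log\log n$. The conjectures of Sun and of Merca, Ono, and Tsai \cite{MOT}, that $p(n)$ avoids and even repels the perfect powers, are supported by the probabilistic model of \cite{Haag}.

We say that a statement holds for \emph{almost all} $n$ if it fails only on a set of natural density zero.

\begin{theorem}\label{intro}
Let $\varepsilon>0$, and write $\mathbf p(n)=(p(n),p(n+1),\dots,p(n+r-1))$. Let $F,G\in\Z[y_1,\dots,y_r]$ be nonzero and coprime, and let $S$ be a finite set of primes. Let $P\in\Q[y_1,\dots,y_r,T]$ be irreducible, of positive degree in $T$. For almost all $n$:
\begin{enumerate}
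\item $\gcd\big(F(\mathbf p(n)),G(\mathbf p(n))\big)\le p(n)^\varepsilon$, and $\gcd\big(p(n),A_1(n)\big)\le p(n)^\varepsilon$;
\item the largest divisor of $F(\mathbf p(n))$ composed of primes in $S$ is at most $p(n)^\varepsilon$;
\item $P(\mathbf p(n),T)$ is irreducible over $\Q$.
\end{enumerate}
\end{theorem}

For instance, $p(n)$ and $p(n+1)$ are almost always nearly coprime, and neither their sum nor their product is a square, outside a set of density zero. We know of no earlier bound of the kind in Part 1.

Theorem \ref{intro} is a special case of Theorem \ref{main}, which allows us to mix the coefficients of different modular forms. We state it in Section 2, along with the one property of modular forms that we need. Section 3 sets up polynomial approximation on intervals of length $\sqrt N$. In Section 4 we prove, by induction on the degree, that the coefficients stay away from every hypersurface of moderate complexity. This is the central step. It rests on the independence of the \emph{secondary} terms of the Hardy--Ramanujan series. In Section 5 we show that a large common divisor, or a rational root, would place the coefficients on just such a hypersurface. We also deduce the quotient theorem and Vojta's inequality there. Section 6 contains the modular computations.

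The use of interpolation on slowly growing integer sequences goes back to P\'olya \cite{Polya}, and the Hardy--Ramanujan formula was applied to multiplicative questions in \cite{SW,CL}. Our auxiliary polynomials are versions, with a parameter, of those used by Coppersmith \cite{Cop} and Howgrave-Graham \cite{HG} for approximate divisors, and by Runge \cite{Runge} and Bombieri and Pila \cite{BP} for integral points.

We should say what the method does not give. We cannot show that our exceptional sets are finite, so the conjectures in \cite{MOT} are not settled here. Nor do we learn anything about $p(n)$ to a fixed modulus.

\section{Generating Functions}

Let $e(z)=e^{2\pi iz}$ and $q=e(\tau)$, with $\tau$ in the upper half plane $\mathbb H$. Let $\eta$ be Dedekind's function, and $\theta(\tau)=\sum_{m\in\Z}q^{m^2}$.

Given $w\in\frac12\Z$, let $\kappa\in\{0,1\}$ be the parity of $2w$. We call a holomorphic function $f\ne0$ on $\mathbb H$ a \emph{modular form of weight $w$} if $f\theta^\kappa$ transforms with the integer weight $w+\kappa/2$ under some $\Gamma(M)$, and is meromorphic at the cusps. At each reduced fraction $u/k$, such a form has a \emph{pole order} $\beta_f(u/k)\in\Q$, determined by
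\begin{align*}
\log|f(u/k+it)|=\frac{2\pi\beta_f(u/k)}{k^2t}+O\big(\log(1/t)\big),\qquad t\to0^+.
\end{align*}

\begin{definition}
An integer sequence $a(n)$ is \emph{of partition type} if, for some $\alpha\in\Q$, the series $f=\sum_{n\gg-\infty}a(n)q^{n+\alpha}$ is a modular form with
\begin{align}
\beta:=\beta_f(0)>0,\qquad \beta_f(u/k)<k^2\beta\quad\text{whenever }k\ge2.\label{dominant}
\end{align}
Its \emph{signature} is the triple $(\alpha,\beta,\kappa)$.
\end{definition}

Condition (\ref{dominant}) says that $q=1$ is the only dominant singularity of $f$. In each of the following examples we even have $\beta_f(u/k)\le\beta$ at every cusp.

\begin{center}
\begin{tabular}{lll}
$a(n)$ & $f$ & signature\\\hline
$p(n)$ & $1/\eta$ & $(-1/24,\ 1/24,\ 1)$\\
$2A_1(n)+p(n)$ & $\theta/\eta$ & $(-1/24,\ 1/24,\ 0)$\\
$s$-colored partitions & $1/\eta^s$ & $(-s/24,\ s/24,\ s\bmod2)$\\
distinct parts & $\eta(2\tau)/\eta(\tau)$ & $(1/24,\ 1/48,\ 0)$\\
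overpartitions & $\eta(2\tau)/\eta(\tau)^2$ & $(0,\ 1/16,\ 1)$\\
parts $\equiv\pm1\pmod5$ & $q^{-1/60}/(q,q^4;q^5)_\infty$ & $(-1/60,\ 1/60,\ 0)$\\
parts $\equiv\pm2\pmod5$ & $q^{11/60}/(q^2,q^3;q^5)_\infty$ & $(11/60,\ 1/60,\ 0)$\\
coefficients of $j$ & $j$ & $(0,\ 1,\ 0)$
\end{tabular}
\end{center}

\noindent The second line follows from (\ref{A1}). Notice also that the shifted sequence $a(n+s)$ has signature $(\alpha+s,\beta,\kappa)$.

Hereafter we fix sequences $a_1,\dots,a_r$ of partition type, \emph{with distinct signatures} $(\alpha_i,\beta_i,\kappa_i)$. We write
\begin{align*}
\ba(n)=(a_1(n),\dots,a_r(n)),\qquad y=(y_1,\dots,y_r),\qquad c_i=4\pi\sqrt{\beta_i}.
\end{align*}

\begin{definition}\label{thin}
A subset of $\Q^{r+1}$ is \emph{thin} if it lies in a finite union of sets of two kinds. The first kind is the zero set of a nonzero polynomial in $\Z[x,y]$. The second is the set of $(x,y)$ at which $P(x,y,T)$ has a rational root, where $P\in\Z[x,y,T]$ is irreducible, and monic of degree at least 2 in $T$.
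\end{definition}

This is Serre's notion \cite[Chapter 3]{Serre}. The specializations at which an irreducible polynomial ceases to be irreducible form a thin set. So does the image of the rational points under a dominant map of finite degree at least 2 from an irreducible variety.

\begin{theorem}\label{main}
Let $F,G\in\Z[x,y]$ be nonzero, and let $\varepsilon,C>0$.
\begin{enumerate}
\item Suppose that $F,G$ are coprime in $\Q(x)[y]$. Then all but $o(\sqrt N)$ of the integers $n\in[N,N+\sqrt N]$ satisfy
\begin{align*}
\gcd\big(F(n,\ba(n)),\,G(n,\ba(n))\big)\le e^{\varepsilon\sqrt n}.
\end{align*}
\item Uniformly for integers $1\le m\le e^{C\sqrt N}$, all but $o(\sqrt N)$ of the integers $n\in[N,N+\sqrt N]$ satisfy
\begin{align*}
\gcd\big(F(n,\ba(n)),\,m\big)\le e^{\varepsilon\sqrt n}.
\end{align*}
\item If $\Omega\subset\Q^{r+1}$ is thin, then $(n,\ba(n))\notin\Omega$ for almost all $n$.
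\end{enumerate}
\end{theorem}

Modularity enters the proof only through the next theorem. It isolates one term of prime denominator in the Hardy--Ramanujan series.

\begin{definition}
Let $\mathcal E$ be the $\C$-algebra of functions $g$ for which $g(z^2)$ is holomorphic on some half plane $\operatorname{Re}z>z_0\ge2$, and satisfies $|g(z^2)|\le|z|^Ce^{C\operatorname{Re}z}$ there, for some $C$.
\end{definition}

For large $N$, such a function is holomorphic and of size $e^{O(\sqrt N)}$ on the disc $|x-N|\le N/2$.

\begin{theorem}\label{expansion}
We have $\log|a_i(n)|\sim c_i\sqrt n$. Moreover, there are a constant $C_0>\max_ic_i$ and an infinite set $\mathcal P$ of primes with the following property. For each $\ell\in\mathcal P$ there exist an integer $M_\ell$ prime to $\ell$, a number $\omega_\ell>0$, functions $\chi_i:\Z/\ell\Z\to\C$, and functions $B_i,\ E_{i,\nu}\in\mathcal E$ for $\nu\in\Z/M_\ell\Z$, such that:
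\begin{enumerate}
\item for $n\equiv\nu\pmod{M_\ell}$,
\begin{align*}
a_i(n)=E_{i,\nu}(n)+B_i(n)\left(\chi_i(n)+O\big(e^{-\omega_\ell\sqrt n}\big)\right);
\end{align*}
\item $\log|B_i(n)|\sim c_i\sqrt n/\ell$, and $|E_{i,\nu}(x)|\le e^{C_0\sqrt N}$ on $|x-N|\le N/2$ for large $N$;
\item for each $(g_0,\dots,g_r)\in\C^{r+1}$, the inequality
\begin{align*}
\Big|g_0+\sum_{i=1}^rg_i\chi_i(v)\Big|\ge\frac12\max_{0\le i\le r}|g_i|
\end{align*}
holds for at least $\rho_0\ell$ residues $v\bmod\ell$, where $\rho_0=1/(16r+16)$.
\end{enumerate}
\end{theorem}

We prove this in Section 6. It will be important that $C_0$ does not depend on $\ell$. We write $E_\nu=(E_{1,\nu},\dots,E_{r,\nu})$.

\section{Setup for a Proof by Induction}

In Sections 3--5, $N$ tends to infinity through an arbitrary infinite set of integers, and inequalities are asserted for $N$ sufficiently large. The prime $\ell$, all degrees in $y$, and all constants are fixed as $N$ grows. We put
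\begin{align*}
h=\sqrt N,\qquad I=\Z\cap[N,N+h],\qquad \|g\|=\max_{N\le x\le N+h}|g(x)|.
\end{align*}

\subsection{Short Polynomials}

\begin{definition}
A polynomial in $x$, or in $x$ and $y$, which may depend on $N$, is \emph{short} if its degree in $x$ is $o(h)$.
\end{definition}

No condition is placed on the coefficients. The polynomials $b_j(x)=\binom{x-N}{j}$ take integer values on $\Z$, and for $j\le J=o(h)$ they satisfy
\begin{align}
\|b_j\|\le h^j/j!\le e^{o(h)}.\label{binom}
\end{align}

\begin{lemma}\label{short}
\leavevmode
\begin{enumerate}
\item If $W\in\C[x]$ is short, then $|W(n)|\ge e^{-o(h)}\|W\|$ for all but $o(h)$ integers $n\in I$.
\item Let $g$ be holomorphic and of size $e^{O(h)}$ on a disc $|x-N|\le R$, where $R/h\to\infty$. For each constant $K$ there is a short $W\in\C[x]$ with $\|g-W\|\le e^{-Kh}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=\deg W$. For any integers $n_0<\dots<n_d$ in $I$, Lagrange interpolation gives
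\begin{align*}
\|W\|\le\max_j|W(n_j)|\sum_{j=0}^d\frac{h^d}{j!\,(d-j)!}=\frac{(2h)^d}{d!}\max_j|W(n_j)|.
\end{align*}
Since $(2h)^d/d!=e^{o(h)}$, Part 1 holds with at most $d$ exceptions.

For Part 2, the Taylor polynomial of $g$ at $N$ of degree $d$ has error at most $e^{O(h)}(h/R)^{d+1}$. So $d=O(h/\log(R/h))=o(h)$ suffices.
\end{proof}

\subsection{Auxiliary Polynomials}

Let $\ell\in\mathcal P$ and $\nu\in\Z/M_\ell\Z$, and define
\begin{align*}
I_\nu=\{n\in I:\ n\equiv\nu\ (\mathrm{mod}\ M_\ell)\},\qquad \delta_\ell=\frac2\ell\max_ic_i.
\end{align*}

\begin{lemma}\label{U}
There are short integer-valued polynomials $U_1,\dots,U_r\in\Q[x]$ with $\|U_i\|\le2e^{C_0h}$, such that for all $n\in I_\nu$,
\begin{align*}
|a_i(n)-E_{i,\nu}(n)|\le e^{\delta_\ell h},\qquad |a_i(n)-U_i(n)|\le e^{\delta_\ell h}.
\end{align*}
\end{lemma}

\begin{proof}
By Theorem \ref{expansion}, $|a_i(n)-E_{i,\nu}(n)|\le e^{(c_i/\ell+o(1))h}$. As $a_i(n)$ is real, the same bound holds with $\operatorname{Re}E_{i,\nu}$ in place of $E_{i,\nu}$. Lemma \ref{short} gives a short real polynomial within 1 of $\operatorname{Re}E_{i,\nu}$ on $[N,N+h]$. We expand it in the $b_j$ and round each coefficient to an integer. By (\ref{binom}), this changes its values on $[N,N+h]$ by at most $e^{o(h)}$.
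\end{proof}

Write $U=(U_1,\dots,U_r)$. For a fixed $D$ and for $J=o(h)$, let $\mathcal L(D,J)$ be the group of all polynomials
\begin{align*}
Q(x,y)=\sum_{j=0}^J\ \sum_{|\bmm|\le D}\zeta_{j,\bmm}\,b_j(x)\,\big(y-U(x)\big)^{\bmm},\qquad\zeta_{j,\bmm}\in\Z,
\end{align*}
where $\bmm$ is a multi-index. This group is free of rank $(J+1)\Pi_D$, with $\Pi_D=\binom{D+r}{r}$. We put $H(Q)=\max|\zeta_{j,\bmm}|$.

Each such $Q$ is short, and its coefficients as a polynomial in $y$ are integer-valued polynomials in $x$. Hence $Q(n,\ba(n))$ is an integer. By Lemma \ref{U} and (\ref{binom}),
\begin{align}
|Q(n,\ba(n))|\le H(Q)\,e^{(D\delta_\ell+o(1))h}\qquad(n\in I_\nu).\label{small}
\end{align}
We can make $D\delta_\ell$ as small as we like by choosing $\ell$ after $D$.

\subsection{Zeros}

The next lemma is needed only for thin sets.

\begin{lemma}\label{zeros}
Given finitely many nonzero $g\in\mathcal E$, there is a set of integers $N$ of density 1, and there are radii $R=R_N\le N/2$ with $R/h\to\infty$, such that for these $N$ none of the $g$ vanishes on $|x-N|\le R$.
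\end{lemma}

\begin{proof}
For suitable $C$, the function $g(z^2)z^{-C}e^{-Cz}$ is bounded on $\operatorname{Re}z>z_0$. Its zeros $z_j$ therefore satisfy the Blaschke condition
\begin{align*}
\sum_j\frac{\operatorname{Re}z_j-z_0}{1+|z_j-z_0|^2}<\infty.
\end{align*}
A zero of $g$ in the rectangle $X/2\le\operatorname{Re}x\le3X$, $|\operatorname{Im}x|\le X$ contributes $\gg X^{-1/2}$ to the tail of this sum. So the total number $Z_X$ of zeros of our functions in the rectangle is $o(\sqrt X)$.

As $X$ runs through the powers of 2, choose $R\le X/2$ with $R/\sqrt X\to\infty$ and $RZ_X=o(X)$. Then discard the $o(X)$ integers $N\in[X,2X)$ within distance $R$ of a zero.
\end{proof}

\section{Avoiding Hypersurfaces}

Lemma \ref{U} says that $\ba(n)$ is close to a short polynomial curve. We now show that it never satisfies a short equation, except at a few $n$. We write $\partial_i=\partial/\partial y_i$, and $\partial^{\bmm}$ for the higher derivatives in $y$.

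\begin{theorem}\label{avoid}
For each $D\ge0$ and $\rho>0$ there is a $\delta=\delta(D,\rho)>0$ with the following property. Let $Q\in\C[x,y]$ be nonzero and short, of total degree at most $D$ in $y$. Then all but at most $\rho h$ integers $n\in I$ satisfy
\begin{align}
Q(n,\ba(n))\ne0,\qquad|\partial^{\bmm}Q(n,\ba(n))|\le e^{-\delta h}\,|Q(n,\ba(n))|\quad\text{for all }\bmm\ne0.\label{repel}
\end{align}
In particular, $Q(n,\ba(n))=0$ for only $o(h)$ integers $n\in I$.
\end{theorem}

\begin{proof}
We use induction on $D$. If $D=0$, then $Q$ is a polynomial in $x$, with $o(h)$ roots.

Let $D\ge1$, and put $\delta'=\delta(D-1,\rho/3r)$. We write $Q=\sum_{\bmm}q_{\bmm}(x)y^{\bmm}$, and scale $Q$ so that $\max\|q_{\bmm}\|=1$. Call $n\in I$ \emph{regular} if $\max|q_{\bmm}(n)|\ge e^{-h}$ and
\begin{align}
|\partial^{\bmm}\partial_iQ(n,\ba(n))|\le e^{-\delta'h}\,|\partial_iQ(n,\ba(n))|\quad\text{for all $i$ and all }\bmm\ne0.\label{regular}
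\end{align}
By Lemma \ref{short}, and the inductive hypothesis for the nonzero $\partial_iQ$, at most $(\rho/3+o(1))h$ integers of $I$ fail to be regular.

Put $\nabla(n)=\max_i|\partial_iQ(n,\ba(n))|$. The numbers $q_{\bmm}(n)$ are linear combinations of the derivatives of $Q(n,y)$ at $y=\ba(n)$, with coefficients of size $e^{O(h)}$. By (\ref{regular}), there is therefore a constant $C_1$ such that each regular $n$ satisfies
\begin{align}
\max\big(|Q(n,\ba(n))|,\ \nabla(n)\big)\ge e^{-C_1h}.\label{floor}
\end{align}
It now suffices to show that $Q(n,\ba(n))$ is nonzero and exceeds $e^{\delta h}\nabla(n)$ in absolute value, for all but $(\rho/3+o(1))h$ regular $n$.

\medskip
\noindent\emph{Linearization.} Fix a prime $\ell\in\mathcal P$ with $D\delta_\ell\le\delta'/2$, and a class $\nu\bmod M_\ell$. Define
\begin{align*}
g_0(x)=Q(x,E_\nu(x)),\qquad g_i(x)=B_i(x)\,\partial_iQ(x,E_\nu(x)),\qquad\Gamma=\max_{0\le i\le r}\|g_i\|.
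\end{align*}
Let $n\in I_\nu$ be regular. Taylor's formula, (\ref{regular}), and Lemma \ref{U} show that
\begin{align*}
\partial_iQ(n,y)=\partial_iQ(n,\ba(n))\left(1+O\big(e^{-\delta'h/2}\big)\right)
\end{align*}
for $y$ on the segment from $E_\nu(n)$ to $\ba(n)$. We integrate along this segment and apply Theorem \ref{expansion}. With $\omega=\min(\omega_\ell,\delta'/2)$ and $c=\min_ic_i$, we obtain
\begin{align}
Q(n,\ba(n))&=g_0(n)+\sum_{i=1}^r\chi_i(n)g_i(n)+O\big(e^{-\omega h}\Gamma\big),\label{linear}\\
\nabla(n)&\le e^{-(c/\ell+o(1))h}\,\Gamma.\label{grad}
\end{align}
If $I_\nu$ contains any regular integer, then (\ref{floor})--(\ref{grad}) give $\Gamma\gg e^{-C_1h}$.

\medskip
\noindent\emph{Good residues for one prime.} Suppose that $I_\nu$ contains a regular integer. Choose $x_0\in[N,N+h]$ with $\max_i|g_i(x_0)|=\Gamma$, and apply Part 3 of Theorem \ref{expansion} to the numbers $g_i(x_0)$. We find at least $\rho_0\ell$ residues $v\bmod\ell$ for which
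\begin{align*}
G_v=g_0+\sum_{i=1}^r\chi_i(v)g_i\qquad\text{satisfies}\qquad\|G_v\|\ge\Gamma/2.
\end{align*}
Call these residues \emph{good} for $\nu$. If $I_\nu$ contains no regular integer, call every residue good for $\nu$.

Now $G_v$ is a sum of the $q_{\bmm}$, each multiplied by a function in $\mathcal E$ that does not depend on $N$. By Part 2 of Lemma \ref{short}, $G_v$ differs from a short polynomial by at most $e^{-(C_1+1)h}\ll e^{-h}\Gamma$. For good $v$, Part 1 of that lemma then gives $|G_v(n)|\ge e^{-o(h)}\Gamma$ for all but $o(h)$ integers $n\in I$. This dominates the error term of (\ref{linear}).

Let $\mathcal G_\ell$ be the set of integers whose residue modulo $\ell$ is good for their class modulo $M_\ell$. By (\ref{linear}) and (\ref{grad}), all but $o(h)$ of the regular $n\in\mathcal G_\ell$ satisfy
\begin{align}
Q(n,\ba(n))\ne0,\qquad|Q(n,\ba(n))|\ge e^{ch/2\ell}\,\nabla(n).\label{win}
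\end{align}

\medskip
\noindent\emph{Several primes.} Choose $s$ with $(1-\rho_0)^s\le\rho/3$. Then choose primes $\ell_1<\dots<\ell_s$ as above, such that $\ell_j$ does not divide $\prod_{i<j}\ell_iM_{\ell_i}$.

The class of $n$ modulo $M_{\ell_j}\prod_{i<j}\ell_iM_{\ell_i}$ decides whether $n$ lies in $\mathcal G_{\ell_1},\dots,\mathcal G_{\ell_{j-1}}$. This modulus is prime to $\ell_j$. By the Chinese remainder theorem, a proportion at least $\rho_0$ of each such class lies in $\mathcal G_{\ell_j}$.

The integers lying in no $\mathcal G_{\ell_j}$ therefore have density at most $(1-\rho_0)^s$. They form a union of classes to a modulus independent of $N$, so at most $\rho h/3+O(1)$ of them are in $I$. By (\ref{win}), the theorem holds with $\delta=c/2\ell_s$, which does not depend on $Q$.
\end{proof}

\section{Main Theorem}

\subsection{Common Divisors}

\begin{proof}[Proof of Theorem \ref{main}, Parts 1 and 2]
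Let $\mathfrak a$ be the ideal of $\Z[x,y]$ generated by $F$ and $G$ in Part 1, and by $F$ in Part 2. Consider the image of the polynomials of degree at most $D$ in $\Q(x)[y]/\mathfrak a\,\Q(x)[y]$. Let $s=s_D$ be its dimension over $\Q(x)$.

The zero set of $\mathfrak a$ over $\Q(x)$ is empty or has codimension at least 2 in Part 1, and at least 1 in Part 2. Since $s_D$ is an affine Hilbert function,
\begin{align}
s_D/\Pi_D=O(D^{-2})\ \text{ in Part 1},\qquad s_D/\Pi_D=O(D^{-1})\ \text{ in Part 2}.\label{hilbert}
\end{align}
We may therefore fix $D$ with $\Pi_D>2s$ and
\begin{align*}
\frac{2sC_0D}{\Pi_D-2s}<\frac\varepsilon4\ \text{ in Part 1},\qquad\frac{2sC}{\Pi_D}<\frac\varepsilon4\ \text{ in Part 2}.
\end{align*}
Next fix $\ell\in\mathcal P$ with $D\delta_\ell\le\varepsilon/4$. It suffices to treat each class $\nu\bmod M_\ell$ separately.

Choose monomials $Y_1,\dots,Y_s$ in $y$ that form a basis of the image above. Clearing denominators, we find $\phi,\phi_{j,\bmm}\in\Z[x]$, independent of $N$ and with $\phi\ne0$, such that
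\begin{align*}
\phi\,y^{\bmm}\equiv\sum_{j=1}^s\phi_{j,\bmm}Y_j\pmod{\mathfrak a}\qquad(|\bmm|\le D).
\end{align*}
For $Q=\sum q_{\bmm}(x)y^{\bmm}\in\mathcal L(D,J)$, put $\Lambda_jQ=\sum_{\bmm}\phi_{j,\bmm}q_{\bmm}$. This is an integer-valued polynomial in $x$. Since the $U_i$ are short, we can choose $J=o(h)$ so that $\Lambda_jQ$ always has degree at most $2J$.

Let $d_n$ be the greatest common divisor that we wish to bound. It divides the value at $(n,\ba(n))$ of every member of $\mathfrak a$. Because the $q_{\bmm}(n)$ are integers,
\begin{align}
\phi(n)\,Q(n,\ba(n))\equiv\sum_{j=1}^s(\Lambda_jQ)(n)\,Y_j(\ba(n))\pmod{d_n}.\label{divides}
\end{align}
Now consider the numbers
\begin{align}
(\Lambda_jQ)(n),\qquad1\le j\le s,\quad N\le n\le N+2J.\label{forms}
\end{align}
These are at most $2s(J+1)$ linear forms in the $(J+1)\Pi_D$ coordinates of $Q$. Their coefficients are integers of size at most $e^{(C_0D+o(1))h}$.

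For Part 1 we use Siegel's lemma: a system of $k$ homogeneous linear equations in $k'>k$ unknowns, with integer coefficients bounded by $B\ge1$, has a nonzero integer solution bounded by $(k'B)^{k/(k'-k)}$. We obtain $Q\ne0$ with $H(Q)\le e^{\varepsilon h/4}$, for which all the numbers (\ref{forms}) vanish. Each $\Lambda_jQ$ then vanishes identically.

For Part 2, the pigeonhole principle gives $Q\ne0$ with $H(Q)\le m^{2s/\Pi_D}\le e^{\varepsilon h/4}$, for which all the numbers (\ref{forms}) are divisible by $m$. By Newton's interpolation formula, $m$ then divides $(\Lambda_jQ)(n)$ for every integer $n$.

In both cases, (\ref{divides}) shows that $d_n$ divides $\phi(n)Q(n,\ba(n))$. For $n\in I_\nu$, this integer has absolute value at most $e^{(\varepsilon/2+o(1))h}$, by (\ref{small}). By Theorem \ref{avoid} it is nonzero, with $o(h)$ exceptions. Outside these exceptions, $d_n\le e^{\varepsilon h}$. Since $m$ was allowed to depend on $N$ arbitrarily, Part 2 is uniform in $m$.
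\end{proof}

\subsection{Thin Sets}

\begin{proof}[Proof of Theorem \ref{main}, Part 3]
Theorem \ref{avoid} disposes of the zero set of a polynomial. So let $P$ be as in Definition \ref{thin}, of degree $d\ge2$ in $T$. Let $\mathcal B$ be the set of $n$ for which $P(n,\ba(n),T)$ has a rational root $\xi_n$. Since $P$ is monic, $\xi_n\in\Z$.

Let $\rho>0$. We will show that
\begin{align}
|\mathcal B\cap I|\le(\rho+o(1))h\quad\text{as $N\to\infty$ in a set of density 1.}\label{goal}
\end{align}
This suffices. Indeed, summing over $N\le X$ gives at most $(\rho+o(1))X^{3/2}$, while each $n\in[X/2,X]$ is counted at least $\frac12\sqrt X$ times. So $\mathcal B$ has at most $(2\rho+o(1))X$ members in $[X/2,X]$, and $\rho$ is arbitrary.

\medskip
\noindent\emph{Constants.} Let $\Delta\in\Z[x,y]$ be the discriminant of $P$. It is nonzero. Let $D_1\ge1$ bound its degree in $y$, and put
\begin{align*}
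\delta=\delta(D_1,\rho),\qquad\sigma=\min(C_0,\ \delta/4D_1).
\end{align*}
Take $C_2>0$ such that the roots of $P(x,y,T)$ are bounded by $e^{C_2h}$ whenever $|x|\le2N$ and all $|y_i|\le2e^{C_0h}$. Put $K=4C_2+6$. We now choose $D_0$, then $D$, and finally $\ell\in\mathcal P$, so that
\begin{align*}
\frac{\sigma D_0}2\ge C_2+K+1,\qquad\Pi_{D+D_0}\le\frac65\,\Pi_D,\qquad\delta_\ell\le\min\Big(\frac\sigma2,\frac1{2D}\Big).
\end{align*}
For each $\nu\bmod M_\ell$, the functions $g_{\bmm}(x)=\partial^{\bmm}\Delta(x,E_\nu(x))$ belong to $\mathcal E$. We apply Lemma \ref{zeros} to all those that are not identically zero, and restrict $N$ to the resulting set of density 1.

By Theorem \ref{avoid}, the sets $I_\nu$ in which no integer satisfies (\ref{repel}) for $\Delta$ have at most $\rho h$ members in total. So fix a class $\nu$ and an $n_0\in I_\nu$ that does satisfy (\ref{repel}) for $\Delta$. To prove (\ref{goal}) we need $|\mathcal B\cap I_\nu|=o(h)$.

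\medskip
\noindent\emph{The roots are holomorphic on a large polydisc.} The number $\Delta(n_0,\ba(n_0))$ is a nonzero integer, and $D_1\delta_\ell\le\delta/8$. Taylor's formula and Lemma \ref{U} therefore give
\begin{align*}
|g_0(n_0)|\ge\frac12,\qquad|g_{\bmm}(n_0)|\le e^{-3\delta h/4}|g_0(n_0)|\quad(\bmm\ne0).
\end{align*}
For a suitable $C_3$ and each nonzero $g_{\bmm}$, the function $\psi_{\bmm}=C_3h-\log|g_{\bmm}|$ is positive and harmonic on $|x-N|<R$. Let $R'=\sqrt{Rh}$, so that $R'/R\to0$ and $R'/h\to\infty$. By Harnack's inequality,
\begin{align*}
\psi_{\bmm}(x)=(1+o(1))\,\psi_{\bmm}(n_0)\qquad(|x-N|\le R').
\end{align*}
We have $\psi_0(n_0)=O(h)$, and $\psi_{\bmm}(n_0)\ge\psi_0(n_0)+3\delta h/4$ for $\bmm\ne0$. Hence $|g_{\bmm}(x)|\le e^{-\delta h/2}|g_0(x)|$ on this disc for $\bmm\ne0$. It follows that
\begin{align*}
\Delta(x,E_\nu(x)+z)=g_0(x)\left(1+O\big(e^{-\delta h/4}\big)\right)\ne0
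\end{align*}
on the polydisc $|x-N|\le R'$, $|z_1|,\dots,|z_r|\le e^{\sigma h}$.

The roots of $P(x,E_\nu(x)+z,T)$ are thus given by $d$ holomorphic functions on this polydisc, each bounded by $e^{C_2h}$. Fix one of them, $\Phi(x,z)$, and let
\begin{align*}
\mathcal S=\big\{n\in\mathcal B\cap I_\nu:\ \xi_n=\Phi\big(n,\ \ba(n)-E_\nu(n)\big)\big\}.
\end{align*}
These $d$ sets cover $\mathcal B\cap I_\nu$, so it is enough to show that $|\mathcal S|=o(h)$.

\medskip
\noindent\emph{Approximating the root.} Write $\Phi=\sum_{\bmm}\Phi_{\bmm}(x)z^{\bmm}$. Cauchy's estimate gives $|\Phi_{\bmm}|\le e^{(C_2-\sigma|\bmm|)h}$. Since $\delta_\ell\le\sigma/2$, each $n\in\mathcal S$ satisfies
\begin{align*}
\xi_n=\sum_{|\bmm|\le D_0}\Phi_{\bmm}(n)\big(\ba(n)-E_\nu(n)\big)^{\bmm}+O\big(e^{-(K+1)h}\big).
\end{align*}
Expand the sum in powers of $\ba(n)$. The coefficients are holomorphic and of size $e^{O(h)}$ on $|x-N|\le R'$. We approximate them by Lemma \ref{short} and take real parts. This gives a short $W\in\mathbb R[x,y]$, of degree at most $D_0$ in $y$, with
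\begin{align}
|\xi_n-W(n,\ba(n))|\le e^{-Kh}\qquad(n\in\mathcal S).\label{W}
\end{align}

\medskip
\noindent\emph{An exact equation.} Let $J_0=o(h)$ be a nonnegative integer bounding the degree in $x$ of $W(x,U(x)+y)$. Put $J=5J_0$, and let $k=(J+1)\Pi_D$ be the rank of $\mathcal L(D,J)$. For $Q_0,Q_1\in\mathcal L(D,J)$, the polynomial $Q_0+Q_1W$ lies in the real span of the $x^j(y-U(x))^{\bmm}$ with $j\le6J_0$ and $|\bmm|\le D+D_0$. This span has dimension at most $(6/5)^2k<3k/2$. The vectors
\begin{align}
\big((Q_0+Q_1W)(n,\ba(n))\big)_{n\in\mathcal S}\label{vectors}
\end{align}
therefore lie in a space of dimension less than $3k/2$, which we give the maximum norm.

Let $L=\lceil e^{(4C_2+4)h}\rceil$. There are more than $L^{2k}$ pairs $(Q_0,Q_1)$ with all coordinates in $[0,L]$. By (\ref{small}) and (\ref{W}), their vectors (\ref{vectors}) have norm at most $Le^{(C_2+1)h}\le L^{5/4}$. A comparison of volumes shows that a ball of this radius holds at most $(4L^{5/4}+1)^{3k/2}<L^{2k}$ points at mutual distances above $1/2$.

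Subtracting two pairs, we obtain $(Q_0,Q_1)\ne(0,0)$ with $H(Q_0),H(Q_1)\le L$, whose vector has norm at most $1/2$. For $n\in\mathcal S$, (\ref{small}) and (\ref{W}) now give
\begin{align*}
|Q_0(n,\ba(n))+Q_1(n,\ba(n))\,\xi_n|\le\frac12+Le^{(1-K)h}<1.
\end{align*}
The left side is an integer, so it is zero.

Write $P=\sum_{j=0}^dP_j(x,y)T^j$, and define
\begin{align*}
Q^*=\sum_{j=0}^dP_j\cdot(-Q_0)^j\,Q_1^{d-j}.
\end{align*}
Then $Q^*(n,\ba(n))=0$ for all $n\in\mathcal S$. If $Q_1=0$, then $Q^*=(-Q_0)^d\ne0$. Otherwise $Q^*=Q_1^d\,P(x,y,-Q_0/Q_1)$, which is nonzero because $P$ has no root in $\Q(x,y)$. Finally, $Q^*$ is short and of bounded degree in $y$. Theorem \ref{avoid} gives $|\mathcal S|=o(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro}]
The shifts of $p(n)$ have distinct signatures, and $\log p(n)\asymp\sqrt n$. A set with $o(\sqrt N)$ members in each interval $[N,N+\sqrt N]$ has density zero. So Parts 1 and 3 follow from the same parts of Theorem \ref{main}. For $A_1(n)$ we use the pair $p(n)$, $2A_1(n)+p(n)$, whose signatures differ in $\kappa$.

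For Part 2, choose $C$ with $|F(\mathbf p(n))|\le2^{Ch}$ on $I$, and take $m=\prod_{\ell\in S}\ell^{\lceil Ch\rceil}$.
\end{proof}

\subsection{Corollaries}

Our first corollary is the analogue of the Hadamard quotient theorem.

\begin{corollary}
Let $F,G\in\Z[x,y]$ be nonzero. If $G(n,\ba(n))$ divides $F(n,\ba(n))$ for a set of $n$ of positive upper density, then $G$ divides $F$ in $\Q(x)[y]$.
\end{corollary}

\begin{proof}
Suppose not. After cancelling a common factor, which is nonzero at $(n,\ba(n))$ for almost all $n$, we may assume that $F,G$ are coprime and that some $\partial_iG$ is nonzero. The value of $\partial_iG$ is then almost always a nonzero integer. Given $\rho>0$, Theorem \ref{avoid} yields $|G(n,\ba(n))|\ge e^{\delta h}$ for all but $(\rho+o(1))h$ integers of $I$. With $o(h)$ further exceptions, this exceeds the greatest common divisor in Theorem \ref{main}. As $\rho$ is arbitrary, the set in question has density zero.
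\end{proof}

The second shows that few primes can carry congruences on a fixed proportion of an interval.

\begin{corollary}
Let $\rho>0$. The number of primes that divide $p(n)$ for at least $\rho N$ integers $n\in[N,2N]$ is $o(\sqrt N/\log N)$. In particular, such primes make up a vanishing proportion of the primes below $\sqrt N$.
\end{corollary}

\begin{proof}
Let $m$ be their product. Then
\begin{align*}
\rho N\log m\le\sum_{N\le n\le2N}\log\gcd(p(n),m).
\end{align*}
Each term is $O(\sqrt N)$, so that $\log m=O(\sqrt N)$. Part 2 of Theorem \ref{main} now shows that the sum is $o(N^{3/2})$. Thus $\log m=o(\sqrt N)$, and $m$ has $o(\sqrt N/\log N)$ prime factors.
\end{proof}

The third is the inequality of Vojta's Main Conjecture \cite[Conjecture 3.4.3]{Vojta}, for the points that lie over $\ba(n)$. We write $\lambda_{\mathcal D,v}$ for a local height of a divisor $\mathcal D$ at a place $v$ of $\Q$, and $\mathrm{ht}_{\mathcal D}$ for a global height.

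\begin{corollary}
Let $V$ be a smooth irreducible projective variety of dimension $r$ over $\Q$, with a dominant rational map $\pi:V\dashrightarrow\mathbb A^r$. Let $\mathcal K$ be a canonical divisor, $\mathcal H$ an ample divisor, and $\mathcal D$ a divisor with strict normal crossings. Let $S$ be a finite set of places, and let $\varepsilon>0$. For almost all $n$, every $\xi\in V(\Q)$ with $\pi(\xi)=\ba(n)$ satisfies
\begin{align*}
\sum_{v\in S}\lambda_{\mathcal D,v}(\xi)+\mathrm{ht}_{\mathcal K}(\xi)\le\varepsilon\,\mathrm{ht}_{\mathcal H}(\xi).
\end{align*}
\end{corollary}

\begin{proof}
If $\deg\pi\ge2$, then for almost all $n$ there is no such $\xi$, by Part 3 of Theorem \ref{main}. So let $\pi$ be birational. For almost all $n$, the point $\xi$ avoids any given proper closed subset of $V$, and $\mathrm{ht}_{\mathcal H}(\xi)\gg\log|a_1(n)|\gg\sqrt n$.

Call a quantity \emph{negligible} if, for each $\varepsilon'>0$, it is at most $\varepsilon'\sqrt n$ for almost all $n$. We may assume that $\infty\in S$, and that $\mathcal K$ is the divisor of $\pi^*(dy_1\wedge\dots\wedge dy_r)$. We must show that
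\begin{align}
\sum_{v\in S}\lambda_{\mathcal K+\mathcal D,v}(\xi)+\sum_{v\notin S}\lambda_{\mathcal K,v}(\xi)\label{vojta}
\end{align}
is negligible.

Let $v\in S$. For nonzero $g\in\Z[y]$, the value of $\log|\partial_jg/g|_v$ at $\ba(n)$ is negligible. This follows from Theorem \ref{avoid} if $v=\infty$, and from Part 2 of Theorem \ref{main} otherwise. Taking quotients, it holds for all nonzero $g\in\Q(y)$.

Cover $V(\Q_v)$ by finitely many compact sets, each contained in a chart with \'etale coordinates $g_1,\dots,g_r$ in which $\mathcal D$ is given by $g_1\cdots g_s=0$. In such a chart, $\mathcal K+\mathcal D$ has the equation $g_1\cdots g_s/\det(\partial_jg_i)$. The $g_i$ are bounded on the compact set, so
\begin{align*}
\lambda_{\mathcal K+\mathcal D,v}(\xi)\le\log\big|\det(\partial_jg_i/g_i)(\ba(n))\big|_v+O(1).
\end{align*}
The first sum of (\ref{vojta}) is therefore negligible.

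The map $\pi^{-1}$ is a morphism outside a set of codimension at least 2. This set lies in $Z=\{F=G=0\}$ for some coprime $F,G\in\Z[y]$. Outside $Z$, the pullback of $-\mathcal K$ is the divisor of a Jacobian, and so is effective. On the graph of $\pi$ in $V\times\mathbb P^r$, the pullback of $\mathcal K$ is thus bounded above by a multiple of the subscheme lying over $Z$ and the hyperplane at infinity. We use the additivity, monotonicity, and functoriality of local heights of subschemes \cite[Theorem 2.1]{Sil1}. As $\ba(n)$ is integral, the hyperplane contributes nothing at the finite places, and
\begin{align*}
\sum_{v\notin S}\lambda_{\mathcal K,v}(\xi)\le C\log\gcd\big(F(\ba(n)),G(\ba(n))\big)+O(1).
\end{align*}
This is negligible by Part 1 of Theorem \ref{main}.
\end{proof}

\section{The Expansion}

It remains to prove Theorem \ref{expansion}. The underlying series is classical \cite{HR,RZ}. Since we need it in all weights, but only with a crude error term, we include its derivation.

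\subsection{Preliminaries}

Let $f=\sum a(n)q^{n+\alpha}$ be one of our $r$ forms, of weight $w$ and signature $(\alpha,\beta,\kappa)$. We choose one multiple $M$ of 4 such that, for all $r$ forms, $f\theta^\kappa$ is modular on $\Gamma(M)$ and $M\alpha,M\beta\in\Z$. The function $\theta^2$ has weight 1 on $\Gamma(4)$ and no zeros in $\mathbb H$. Hence $f^2$ has weight $2w$ on $\Gamma(M)$.

For $\gamma=\left(\begin{smallmatrix}u&b\\k&d\end{smallmatrix}\right)\in\mathrm{SL}(2,\Z)$ with $k\ge1$, define $f_\gamma$ on $\mathbb H$ by
\begin{align}
f\left(\frac uk+it\right)=(kt)^{-w}f_\gamma\left(-\frac dk+\frac i{k^2t}\right),\qquad\operatorname{Re}t>0,\label{transform}
\end{align}
using the principal branch. This construction respects products. In integer weight, $f_\gamma(\tau)=i^w(k\tau+d)^{-w}f(\gamma\tau)$, which depends only on $\gamma\bmod M$.

Applying this to $f^2$, we see that in any weight there are only finitely many functions $f_\gamma$. Each has an expansion
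\begin{align*}
f_\gamma(\tau)=\sum_{\mu\in\frac1{2M}\Z}c_\gamma(\mu)\,e(\mu\tau),
\end{align*}
whose least exponent is $-\beta_f(u/k)$. Two matrices with congruent first columns differ, modulo $M$, by a translation on the right. So
\begin{align}
\beta_f(u/k)\text{ depends only on }(u,k)\bmod M.\label{cusps}
\end{align}
Let $\beta^*$ be the largest pole order of any of our forms at any cusp.

We will also use the bound of Weil and Sali\'e \cite[Chapters 11, 12]{IK}. For an odd prime $\ell$ and $\lambda,\lambda'\in\mathbb F_\ell$,
\begin{align}
\Bigg|\sum_{u\in\mathbb F_\ell^\times}\left(\frac u\ell\right)^{\kappa}e\left(\frac{\lambda u+\lambda'u^{-1}}\ell\right)\Bigg|\le2\sqrt\ell,\label{weil}
\end{align}
unless $\lambda=\lambda'=0$ and $\kappa$ is even.

\subsection{The Circle Method}

\begin{lemma}\label{circle}
Let $x=n+\alpha$, and let $I_{w-1}$ be the modified Bessel function. Then $a(n)$ differs by $n^{O(1)}$ from
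\begin{align}
\sum_{k\le\sqrt n}\ \sum_{\substack{u\bmod k\\(u,k)=1}}\ \sum_{\mu<0}\frac{2\pi c_\gamma(\mu)}k\,e\left(-\frac{\mu d+xu}k\right)\left(\frac x{|\mu|}\right)^{\frac{w-1}2}I_{w-1}\left(\frac{4\pi\sqrt{|\mu|x}}k\right).\label{series}
\end{align}
Here we may use any representative $u$ of each class, and any $\gamma$ with first column $(u,k)$.
\end{lemma}

\begin{proof}
The function $f(\tau)e(-x\tau)$ has period 1, and $a(n)$ is its integral over a period on the line $\operatorname{Im}\tau=1/n$. We use the Farey dissection of order $\lfloor\sqrt n\rfloor$. On the arc at $u/k$, write $\tau=u/k+it$. Then $\operatorname{Re}t=1/n$, and at the two endpoints $|\operatorname{Im}t|$ lies between $1/(2k\sqrt n)$ and $1/(k\sqrt n)$.

On the arc, $\operatorname{Re}(1/k^2t)\ge1/2$. So the terms of (\ref{transform}) with $\mu\ge0$ contribute $n^{O(1)}$. A term with $\mu<0$ leads to the integral of
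\begin{align*}
t^{-w}\exp\left(2\pi xt+\frac{2\pi|\mu|}{k^2t}\right).
\end{align*}
We extend the path to a Hankel contour, by horizontal rays running left from its endpoints. On these rays $\operatorname{Re}(1/k^2t)\le4$ and $|t|\ge1/2n$, so they contribute $n^{O(1)}$. The lemma now follows from Hankel's formula
\begin{align*}
\frac1{2\pi i}\int t^{-w}e^{\lambda t+\lambda'/t}\,dt=\left(\frac\lambda{\lambda'}\right)^{\frac{w-1}2}I_{w-1}\big(2\sqrt{\lambda\lambda'}\big),\qquad\lambda,\lambda'>0.
\end{align*}
\end{proof}

Recall that $I_{w-1}(z)\sim e^z/\sqrt{2\pi z}$ as $z\to+\infty$. Recall also that $I_{w-1}(z)\ll e^{\operatorname{Re}z}$ when $\operatorname{Re}z\ge0$ and $|z|$ is bounded away from zero.

We call $4\pi\sqrt{|\mu|}/k$ the \emph{rate} of a nonzero term of (\ref{series}). For each $c>0$, only finitely many terms have rate above $c$, and the remaining terms contribute at most $n^{O(1)}e^{c\sqrt n}$ in total. By (\ref{dominant}), the single term with $k=1$ and $\mu=-\beta$ has the largest rate. Thus $\log|a(n)|\sim4\pi\sqrt{\beta n}$, which is the first assertion of Theorem \ref{expansion}.

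\subsection{Computing the Terms of Prime Denominator}

\begin{proof}[Proof of Theorem \ref{expansion}]
Let $\mathcal P$ consist of the sufficiently large primes $\ell\equiv1\pmod M$. Fix an integer $L$ with $L^2\beta_i>\beta^*$ for all $i$. Let $M_\ell$ be the least common multiple of the integers $k\le L\ell$ that are not divisible by $\ell$. We sort the terms of (\ref{series}), for $a=a_i$, into four groups.

First, take the terms with $k\le L\ell$ and $\ell\nmid k$. For $n\equiv\nu\pmod{M_\ell}$, their exponential factors are constant. The other factors, as functions of $n$, belong to $\mathcal E$, because $\sqrt{z^2+\alpha}=z+O(1/|z|)$. We let $E_{i,\nu}$ be the sum of these terms. Every rate is at most $4\pi\sqrt{\beta^*}$, so we may take $C_0=8\pi\sqrt{\beta^*}$.

Second, the terms with $k>L\ell$ have rate at most $4\pi\sqrt{\beta^*}/L\ell<c_i/\ell$.

Third, let $k=j\ell$ with $2\le j\le L$. Since $\ell\equiv1\pmod M$, (\ref{cusps}) and (\ref{dominant}) give $\beta_f(u/j\ell)=\beta_f(u/j)<j^2\beta$. These terms also have rate below $c_i/\ell$.

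Fourth, let $k=\ell$. We choose both $u$ and $d$ divisible by $M$. Then $\gamma$ is congruent to $\gamma_0=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ modulo $M$, and so
\begin{align*}
f_\gamma\,\theta_\gamma^\kappa=f_{\gamma_0}\,\theta_{\gamma_0}^\kappa.
\end{align*}
Since $\ell\equiv1\pmod4$, the evaluation of the quadratic Gauss sum gives
\begin{align*}
\theta\left(\frac u\ell+it\right)\sim\left(\frac u\ell\right)(2\ell t)^{-1/2},\qquad\theta(it)\sim(2t)^{-1/2}\qquad(t\to0^+).
\end{align*}
Hence $f_\gamma$ has least exponent $-\beta$, and $c_\gamma(-\beta)=\left(\frac u\ell\right)^\kappa c_{\gamma_0}(-\beta)\ne0$. The terms with $\mu>-\beta$ have rate below $c_i/\ell$. Those with $\mu=-\beta$ add up to $\chi_i(n)B_i(n)$, where
\begin{align*}
\chi_i(n)&=\frac1{\sqrt\ell}\sum_{u\in\mathbb F_\ell^\times}\left(\frac u\ell\right)^{\kappa_i}e\left(\frac{\beta_iu^{-1}-(n+\alpha_i)u}\ell\right),\\
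B_i(n)&=\frac{2\pi c_{\gamma_0}(-\beta_i)}{\sqrt\ell}\left(\frac{n+\alpha_i}{\beta_i}\right)^{\frac{w-1}2}I_{w-1}\left(\frac{c_i\sqrt{n+\alpha_i}}\ell\right).
\end{align*}
In $\chi_i$ we read $\alpha_i$ and $\beta_i$ in $\mathbb F_\ell$. This is legitimate because $\alpha_iu$ and $\beta_id$ are integers for our representatives, and $ud\equiv1\pmod\ell$.

All terms outside $E_{i,\nu}$ and $\chi_iB_i$ have rates bounded by a constant smaller than $c_i/\ell$. This proves Parts 1 and 2.

For Part 3, we take $\ell$ so large that the $\beta_i$ are nonzero modulo $\ell$, and the signatures remain distinct modulo $\ell$. Then $|\chi_i|\le2$ by (\ref{weil}). Each $\chi_i$ has mean zero, and
\begin{align*}
\frac1\ell\sum_{v\bmod\ell}\chi_i(v)\overline{\chi_j(v)}=\frac1\ell\sum_{u\in\mathbb F_\ell^\times}\left(\frac u\ell\right)^{\kappa_i+\kappa_j}e\left(\frac{(\beta_i-\beta_j)u^{-1}-(\alpha_i-\alpha_j)u}\ell\right).
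\end{align*}
This equals $1-1/\ell$ if $i=j$. If $i\ne j$, it is at most $2/\sqrt\ell$ in absolute value, by (\ref{weil}). This is the only place where we use that the signatures are distinct.

We may assume that $\sum_{i=0}^r|g_i|^2=1$. For large $\ell$, the function $|g_0+\sum_ig_i\chi_i(v)|^2$ then has mean at least $1/2$, and it never exceeds $4(r+1)$. It is therefore at least $1/4$ for a proportion at least $1/(16r+16)$ of the residues $v$. This proves Part 3.
\end{proof}

\end{document}
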